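\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{enumerate}
\usepackage[noline,noend,ruled]{algorithm2e}
\usepackage[colorlinks]{hyperref}
\usepackage[capitalise]{cleveref}

\declaretheorem[name=Theorem]{theorem}
\declaretheorem[name=Lemma,sibling=theorem]{lemma}
\declaretheorem[name=Example,sibling=theorem,style=definition]{example}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\per}{\mathit{per}}
\newcommand{\lcp}{\mathit{lcp}}
\newcommand{\lcs}{\mathit{lcs}}
\newcommand{\reach}{\mathit{reach}}
\newcommand{\Seed}{\mathit{Seed}}
\def\dd{\mathinner{.\,.}}
\newcommand{\defproblem}[3]{\vspace{2mm}\noindent\fbox{\begin{minipage}{0.96\textwidth}
\textsc{#1}\\ \textbf{Input:} #2\\ \textbf{Output:} #3\end{minipage}}\vspace{2mm}}

\title{Linear Time Computation of Seeds and the Seed Array\\ over General Alphabets}
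\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seed of a string $T$ is a substring of $T$ whose occurrences cover some superstring of $T$.
The seed array of $T$ stores the length of a shortest seed of every prefix of $T$; it is the quasiperiodic counterpart of the period array of Knuth, Morris and Pratt.
Christou et al.\ (CPM 2011, \emph{Theor.\ Comput.\ Sci.}, 2013) computed the seed array of a length-$n$ string in $\Oh(n^2)$ time.
We compute it in $\Oh(n)$ time.

Our algorithm is deterministic and only tests letters for equality.
In the same model we compute a representation of all seeds of $T$ in $\Oh(n)$ time.
The previous linear-time algorithms for this problem (Kociumaka et al., SODA 2012, \emph{ACM Trans.\ Algorithms}, 2020; Radoszewski, ESA 2023) use suffix trees and need an integer alphabet.

Both results rest on a linear-sized description of how far each potential seed covers the text.
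We obtain it by examining long substrings first: wherever one of them covers the text, it certifies that a constant fraction of the text can be skipped for much shorter ones.
\end{abstract}

\section{Introduction}\label{sec:intro}
A string $C$ is a \emph{cover} of a string $T$ if the occurrences of $C$ contain all positions of $T$~\cite{AE93,AFI91}.
A substring $S$ of $T$ is a \emph{seed} of $T$ if it is a cover of a superstring of $T$~\cite{IMP96}.
Thus a seed may overhang both ends of $T$. Seeds generalize covers in the way that periods generalize exact powers.
The \emph{seed array} of $T$ gives the length of a shortest seed of each prefix of $T$.

Let $n=|T|$. The seed array was introduced by Christou et al.~\cite{CCI13}, who computed it in $\Oh(n^2)$ time. To our knowledge, no subquadratic algorithm has been given since.
Our main result is an $\Oh(n)$-time algorithm.
We work in the word RAM model with $\Theta(\log n)$-bit words and assume a \emph{general alphabet}: the only operation on letters is a constant-time equality test. In particular, letters need not be ordered. All our algorithms are deterministic.

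We discuss the seed array in \cref{ss:array}, the computation of all seeds in \cref{ss:all}, and our approach in \cref{ss:tech}. See~\cite{MS23} for a survey of covers and seeds.

\subsection{Seed array}\label{ss:array}
We consider the following problem.

\defproblem{SeedArray}{a string $T$ of length $n$}{for each $j=1,\ldots,n$, the length $\Seed[j]$ of a shortest seed of the length-$j$ prefix of $T$}

The analogous arrays for periods~\cite{KMP77}, covers~\cite{Bre92,LS02} and left seeds, that is, seeds which are prefixes~\cite{CCI13}, can be computed in linear time.
In each of these cases the string that is sought is a prefix of $T$, so there is one possibility for each length.
A shortest seed need not be a prefix or a suffix, and it need not even occur twice.

\begin{example}[from \cite{CCI13}]\label{ex:main}
The seed array of $T=\mathrm{abaabaaabbaabaab}$ is
\[1,2,2,3,3,3,3,4,4,8,8,8,8,8,8,11.\]
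The prefix $\mathrm{a}\,\underline{\mathrm{baabaaab}}\,\mathrm{baabaa}$ of length 15 has smallest period 11. Its shortest seed $\mathrm{baabaaab}$ has one full occurrence and two overhanging ones, $\mathrm{ab}$ on the left and $\mathrm{baabaa}$ on the right.
\end{example}

The algorithm of~\cite{CCI13} makes $\Oh(n)$ linear-time tests for a seed of a given length.
Running a linear-time seed algorithm on each prefix also takes quadratic time. We show the following.

\begin{restatable}{theorem}{thmArray}\label{thm:array}
The seed array of a length-$n$ string over a general alphabet, together with a shortest seed of every prefix, can be computed in $\Oh(n)$ time.
\end{restatable}

\subsection{All seeds over a general alphabet}\label{ss:all}
A string can have $\Theta(n^2)$ seeds~\cite{KKRRW20}, so they have to be reported in a compact form.
Iliopoulos, Moore and Park~\cite{IMP96} did this in $\Oh(n\log n)$ time, and Smyth~\cite{Smy00} asked for a linear-time algorithm.
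One was found by Kociumaka et al.~\cite{KKRRW12,KKRRW20}.
A different one follows from Radoszewski's linear-time construction of the Cover Suffix Tree~\cite{Rad23}, combined with a reduction from~\cite{KPRRW15}.

Both algorithms assume that the letters are integers of magnitude $n^{\Oh(1)}$, and both depend on this assumption.
Indeed, they build the suffix tree, which reveals whether all letters of $T$ are distinct. Deciding this takes $\Omega(n\log n)$ order comparisons, or $\Omega(n^2)$ equality tests.
The construction in~\cite{Rad23} also finds the squares of $T$, which takes $\Omega(n \log n)$ equality tests~\cite{ML84}.
It turns out that seeds are not subject to these barriers.

\begin{restatable}{theorem}{thmAll}\label{thm:all}
For a length-$n$ string $T$ over a general alphabet, one can compute in $\Oh(n)$ time a list of $\Oh(n)$ pairs $(\ell,I)$, where $I$ is an interval of positions, such that the length-$\ell$ substrings starting in $I$, taken over all the pairs, are exactly the seeds of $T$, each listed once.
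\end{restatable}

All shortest seeds and the number of seeds of each length can be read off this list.
It resembles the package representation of~\cite{KKRRW20}, but groups seeds by length rather than by starting position.

\subsection{Our approach}\label{ss:tech}
A seed of a prefix of $T$ first occurs near the beginning of $T$, continues with a chain of overlapping or adjacent occurrences, and ends with an overhang.
We first find where the chain stops for each of the possibly $\Theta(n^2)$ candidates.
All candidates with lengths in $[L\dd 2L)$ can be followed through $L$ letters of $T$ in $\Oh(L)$ time, which alone would give $\Oh(n\log n)$ time.
To remove the logarithm, we use an idea of Kociumaka et al.~\cite{KKRRW20}: short seeds are determined by short substrings, so repeated parts of the text can be discarded.
Their algorithm finds such parts with a text index. We get them from the computation itself, by treating long candidates first.
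We move on through the text only as long as some candidate covers it, and the occurrences of this candidate are repetitions that much shorter candidates can skip.

For the seed array we also need to know how far the last overhang extends.
As in the left-seed algorithm of~\cite{CCI13}, it suffices to know the longest prefix of $T$ that can be reached with each length.
If the chain has at least two occurrences, we show that the overhang passes through one of few checkpoints, to which the technique of Main and Lorentz~\cite{ML84} applies.
If it has a single occurrence, as in \cref{ex:main}, we show that only $\Oh(n)$ overhangs matter in total, and we evaluate them together.

\subsection{Structure of the paper}
\cref{sec:prelim} introduces candidates and their chains. In \cref{sec:chains} we compute all the chains and derive \cref{thm:all}. \cref{sec:array} contains the proof of \cref{thm:array}, and \cref{sec:concl} lists open questions.

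\section{Preliminaries}\label{sec:prelim}
\subsection{Strings}
Positions are numbered from 0, and $X[i\dd j)$ denotes the fragment $X[i]\cdots X[j-1]$. Integer intervals are written $[i\dd j]$, $[i\dd j)$ and so on.
A positive integer $p$ is a \emph{period} of $X$ if $X[i]=X[i+p]$ whenever both positions exist. The smallest period is $\per(X)$.
A \emph{border} of $X$ is a proper, possibly empty, prefix of $X$ that is also its suffix. For $p\le |X|$, the string $X$ has period $p$ if and only if it has a border of length $|X|-p$.
The string $X[0\dd\per(X))$ is primitive, so its cyclic rotations are pairwise different.

\begin{lemma}[Fine and Wilf~\cite{FW65}]\label{lem:FW}
If $X$ has periods $p$ and $q$ with $p+q\le|X|$, then it has period $\gcd(p,q)$.
\end{lemma}

For $x,y\in[0\dd n]$, let $\lcp(x,y)$ be the length of the longest common prefix of $T[x\dd n)$ and $T[y\dd n)$. Let $\lcs(x,y)$ be the length of the longest common suffix of $T[0\dd x)$ and $T[0\dd y)$. We write $Z[x]=\lcp(0,x)$ for $x\in[1\dd n]$.

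\subsection{Algorithmic tools}
The following classic algorithms use only equality tests.

\begin{theorem}[\cite{KMP77,ML84}]\label{thm:tools}
\leavevmode
\begin{enumerate}[(a)]
\item All occurrences of a pattern in a text, as well as the smallest periods of all prefixes of a string, can be computed in linear time.
\item Given $c\in[0\dd n]$, $m\ge1$ and an interval $J\subseteq[0\dd n]$ of size $\Oh(m)$, the values $\min(m,\lcp(c,x))$ and $\min(m,\lcs(c,x))$ for all $x\in J$ can be computed in $\Oh(m)$ time.
\end{enumerate}
\end{theorem}

In particular, the array $Z$ can be computed in $\Oh(n)$ time. We also use the interval case of the union-find problem.

\begin{theorem}[\cite{GT85}]\label{thm:UF}
Any $k$ deletions and successor queries on a set that initially equals $[1\dd m]$ can be performed in $\Oh(m+k)$ time.
\end{theorem}

\subsection{Candidates and chains}
We start from a known characterization of seeds, with a proof for completeness.

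\begin{lemma}[cf.\ \cite{CCI13}]\label{lem:char}
A string $S$ of length $\ell$ is a seed of $X$ if and only if it has occurrences $i_0<\dots<i_k$ in $X$, $k \ge 0$, such that
\[\per(X[0\dd i_0+\ell))\le\ell,\qquad i_{t+1}-i_t\le\ell\ \text{ for all }t,\qquad \per(X[i_k\dd |X|))\le\ell.\]
If $S$ is a seed, then the sequence of all its occurrences satisfies these conditions.
\end{lemma}
\begin{proof}
$(\Leftarrow)$ Extend $X[0\dd i_0+\ell)$ to the left, keeping its period $p\le\ell$, until its length is congruent to $\ell$ modulo $p$. The resulting string is covered by $S$. The right end is symmetric, and the middle is covered by the second condition.

$(\Rightarrow)$ In a superstring of $X$ covered by $S$, consecutive occurrences of $S$ are at most $\ell$ apart. This gives the second condition. The first one is trivial if $i_0=0$. Otherwise the occurrence preceding $i_0$ in the superstring starts before $X$, at some distance $p\le\ell$ from $i_0$. The two occurrences span a string with period $p$ that contains $X[0\dd i_0+\ell)$. The third condition is symmetric.
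\end{proof}

Let $\reach(i,\ell)$ be the largest $j\le n$ such that $T[i\dd j)$ has a period at most $\ell$. This function is non-decreasing in both arguments. For $\ell\in[1\dd n]$ we put
\[f(\ell)=\reach(0,\ell)=\max\{p+Z[p]\,:\,p\in[1\dd\ell]\},\qquad \pi(\ell)=\per(T[0\dd f(\ell))).\]
Then $\pi(\ell)$ is the smallest $p$ that attains the maximum, so $f$ and $\pi$ can be tabulated in $\Oh(n)$ time.

A \emph{candidate} is a pair $(s,\ell)$ with $0\le s<\pi(\ell)$ and $s+\ell\le f(\ell)$. We identify it with the string $T[s\dd s+\ell)$. Note that $s<\ell$, and that for each $\ell$ the admissible values of $s$ form a non-empty interval starting at 0.
Candidates of length $\ell$ begin with different rotations of $T[0\dd\pi(\ell))$. Hence they are different strings, and $s$ is the leftmost occurrence of the candidate $(s,\ell)$ in $T$.

A number $d\ge0$ is a \emph{shift} of a candidate $(s,\ell)$ if the candidate occurs at position $s+d$. The shift is \emph{terminal} if the candidate has no shift in $(d\dd d+\ell]$.
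Let $\Delta(s,\ell)$ be the smallest terminal shift. The occurrences with shifts at most $\Delta(s,\ell)$ form the \emph{chain} of the candidate. Finally, let
\[R(\ell)=\max_s\,(s+\Delta(s,\ell)),\qquad E(\ell)=\reach(R(\ell),\ell),\]
and let $S_\ell$ be a fixed candidate that attains $R(\ell)$. See \cref{tab:ex}.

\begin{table}[htpb]
\centering
\begin{tabular}{c|*{11}{c}}
$\ell$ & \textbf{1} & \textbf{2} & \textbf{3} & \textbf{4} & 5 & 6 & 7 & \textbf{8} & 9 & 10 & \textbf{11}\\\hline
$f(\ell)$ & 1 & 3 & 7 & 7 & 7 & 7 & 9 & 9 & 9 & 11 & 16\\
$R(\ell)$ & 0 & 1 & 4 & 3 & 2 & 1 & 2 & 1 & 0 & 1 & 5\\
$E(\ell)$ & 1 & 3 & 7 & 9 & 9 & 7 & 9 & 15 & 9 & 15 & 16
\end{tabular}
\caption{The functions $f$, $R$ and $E$ for the string from \cref{ex:main}. The lengths in bold, at which $E$ reaches a new maximum, are the values of the seed array.}\label{tab:ex}
\end{table}

\begin{lemma}\label{lem:cand}
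\leavevmode
\begin{enumerate}[(a)]
\item Every seed of a prefix of $T$ is a candidate, and $R(\ell)\ge f(\ell)-\ell$.
\item A candidate $(s,\ell)$ is a seed of $T[0\dd j)$ if and only if $s+\ell\le j\le\reach(s+\Delta(s,\ell),\ell)$.
\item $\Seed[j]=\min\{\ell\,:\,E(\ell)\ge j\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) If $i+\ell\le f(\ell)$, then $T[i\dd i+\ell)$ equals the candidate $(i\bmod\pi(\ell),\ell)$. This candidate recurs every $\pi(\ell)\le\ell$ positions up to $i$, so its chain reaches $i$. The first claim follows by \cref{lem:char}, and the second by taking $i=f(\ell)-\ell$.

(b) If the candidate is a seed, then by \cref{lem:char} its last occurrence $i$ in $T[0\dd j)$ belongs to the chain and $j\le\reach(i,\ell)\le\reach(s+\Delta(s,\ell),\ell)$. Conversely, by \cref{lem:char} the candidate is a seed of the prefix of length $\reach(s+\Delta(s,\ell),\ell)$. Hence it is a seed of each shorter prefix in which it occurs.

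(c) By (a) and (b), a seed of $T[0\dd j)$ of length $\ell$ implies $E(\ell)\ge j$. Conversely, let $E(\ell)\ge j$. If $S_\ell$ occurs in $T[0\dd j)$, then it is a seed by (b). Otherwise $j<f(\ell)$, so $T[0\dd j)$ has a period at most $\ell$, and $T[0\dd\min(\ell,j))$ is its seed.
\end{proof}

\section{Computing the chains}\label{sec:chains}
This section is devoted to the following result.

\begin{restatable}{theorem}{thmChains}\label{thm:chains}
In $\Oh(n)$ time one can compute $\Oh(n)$ triples $(\ell,I,d)$, where $I$ is an interval, such that the sets $I\times\{\ell\}$ partition the set of candidates and $\Delta(s,\ell)=d$ for all $s\in I$.
\end{restatable}

The only candidate of length 1 has $\Delta(0,1)=f(1)-1$. The other candidates are divided into \emph{scales}: for a power of two $L\in[2\dd n]$, scale $L$ consists of the lengths $\ell\in[L\dd 2L)$. All its candidates lie within the first $4L$ letters of $T$.

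\subsection{Cores and anchors}\label{ss:cores}
Fix a scale $L$ and let $K=L/2$. For a candidate $(s,\ell)$, let $\gamma$ be the smallest multiple of $K$ with $\gamma\ge s$. The fragment $C=T[\gamma\dd\gamma+K)$ lies within the candidate and is called its \emph{core}. There are at most five cores in a scale.

Let $p=\per(C)$, and let $T[\alpha\dd\beta)$ be the maximal fragment of $T[0\dd\min(n,4L))$ that contains the core and has period $p$.
If the candidate lies within $T[\alpha\dd\beta)$, we call it \emph{periodic}; it then has period $p\le\ell/2$.
Otherwise it is \emph{anchored}, and its \emph{anchor} is $T[\alpha-1\dd\gamma+K)$ if $s<\alpha$, and $T[\gamma\dd\beta+1)$ if $s\ge\alpha$. The anchor lies within the candidate.

This divides the candidates of a scale into at most 15 \emph{classes}, three for each core. In a class, the candidates of a given length form an interval of values $s$. The cores and the numbers $p,\alpha,\beta$ can be computed in $\Oh(L)$ time.

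\begin{lemma}\label{lem:sparse}
Any two occurrences of an anchor in $T$ are more than $L/4$ positions apart. Two consecutive occurrences of a core $C$ are either exactly $\per(C)$ or more than $L/4$ positions apart.
\end{lemma}
\begin{proof}
Let $p=\per(C)$ and suppose that $C$ has two occurrences at distance $q\le L/4=K/2$. Then $q$ is a period of $C$, so $p$ divides $q$ by \cref{lem:FW}. The two occurrences therefore span a fragment with period $p$. If they are consecutive, this forces $q=p$.

If the anchor $T[\gamma\dd\beta+1)$ had two occurrences at distance $q\le L/4$, then so would its core, and $T[\beta]=T[\beta-q]=T[\beta-p]$ would contradict the choice of $\beta$. The other anchor is symmetric.
\end{proof}

\subsection{Processing a block}
A \emph{block} of scale $L$ is an interval $[a\dd a+L)$, where $a\in[0\dd n)$ is a multiple of $L$.

\begin{lemma}\label{lem:block}
For a block $B$ of scale $L$, one can compute in $\Oh(L)$ time a set of $\Oh(L)$ triples $(\ell,I,d)$, $d\in B$, with the following property. A number $d\in B$ is a terminal shift of a candidate $(s,\ell)$ of this scale if and only if the set contains a triple $(\ell,I,d)$ with $s\in I$.
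\end{lemma}
\begin{proof}
Let $B=[a\dd a+L)$. Only the shifts in $W=[a\dd a+3L)$ are relevant. We treat each class separately; let $C=T[\gamma\dd\gamma+K)$ be its core. After $\Oh(L)$-time preprocessing, we spend constant time on each length $\ell$.

\emph{An anchored class.} If $d$ is a shift of a candidate, then the anchor reappears $d$ positions to the right of its original place. By \cref{lem:sparse}, this happens for $\Oh(1)$ values $d\in W$, and we find them by pattern matching. For each of them we compute $x_d=\min(2L,\lcs(\gamma,\gamma+d))$ and $y_d=\min(2L,\lcp(\gamma,\gamma+d))$. Then $d$ is a shift of $(s,\ell)$ if and only if $\gamma-x_d\le s\le\gamma+y_d-\ell$.
For a fixed $\ell$, these bounds cut the class into $\Oh(1)$ intervals. Within each interval all candidates have the same $\Oh(1)$ shifts in $W$, and we report the terminal ones that belong to $B$.

\emph{A periodic class.} Let $p=\per(C)$. We list all $d\in W$ such that $C$ occurs at $\gamma+d$, and cut this sorted list wherever the difference is not $p$. By \cref{lem:sparse}, we get $\Oh(1)$ groups.
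The occurrences of $C$ in a group $d',d'+p,\ldots,d''$ span a fragment with period $p$. We extend it with this period as far as possible, but by at most $2L$ letters on each side, to $T[\alpha'\dd\beta')$.
A string with period $p$ is determined by any $p$ consecutive letters. Hence the shifts of a periodic candidate $(s,\ell)$ in this group are the numbers $d\equiv d'\pmod p$ with
\[\max(d',\alpha'-s)\ \le\ d\ \le\ \min(d'',\beta'-\ell-s).\]
As $p\le\ell$, only the last of them can be terminal. Whether it is depends on the first shifts in the later groups.

For a fixed $\ell$ the class has at most $p$ candidates, since two candidates at distance $p$ would be equal strings. Thus, as $s$ ranges over the class, each of the two bounds above, rounded inwards to the residue class of $d'$, changes at most once. We again obtain $\Oh(1)$ intervals in which the first and the last shift in every group are fixed, and we report the terminal shifts in $B$.
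\end{proof}

\subsection{Skipping blocks}
The \emph{context} of a block $[a\dd a+L)$ is $T[a\dd a+7L)$. The block is \emph{old} if $a+7L\le n$ and its context also occurs at a position smaller than $a$. The next lemma adapts the observation of~\cite{KKRRW20} that seeds of length $\ell$ depend only on the substrings of length $2\ell-1$.

\begin{lemma}\label{lem:old}
For a candidate $(s,\ell)$ of scale $L$, the number $\Delta(s,\ell)$ does not belong to an old block of scale $L$.
\end{lemma}
\begin{proof}
Let $S=T[s\dd s+\ell)$ and $\Delta=\Delta(s,\ell)$, and suppose that $\Delta$ belongs to an old block. The fragment $U=T[s+\Delta+1\dd s+\Delta+2\ell)$ lies within the context of this block, so $U$ also occurs at some position $i\le s+\Delta$. Since $\Delta$ is terminal, $S$ does not occur in $U$.
However, the chain of $S$ starts at $s<\ell$, advances in steps of at most $\ell$, and ends at $s+\Delta\ge i$. So it has an occurrence starting in $[i\dd i+\ell)$. This occurrence lies within $T[i\dd i+2\ell-1)=U$, a contradiction.
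\end{proof}

For $L\ge64$, the \emph{children} of a block of scale $L$ are the blocks of scale $L/32$ that it contains. Their contexts lie within its context, so the children of an old block are old. We do not try to recognize all old blocks. The following lemma supplies enough of them.

\begin{lemma}\label{lem:children}
Let $B=[a\dd a+L)$ be a block of scale $L\ge64$ with $a\ge4L$. Given a candidate $(s,\ell)$ of this scale with $\Delta(s,\ell)\ge a+L$, one can find at least 16 old children of $B$ in $\Oh(L)$ time.
\end{lemma}
\begin{proof}
The chain of the candidate covers all positions in $B$. Consider its rightmost occurrence that starts at or before $a$; it covers positions $[a\dd z)$ for some $z>a$. If $z<a+L$, consider also the rightmost occurrence that starts at or before $z$. It covers position $z$, so it starts after $a$, and as $\ell\ge L$, it covers the rest of $B$. We find these one or two occurrences by pattern matching in $\Oh(L)$ time. Neither is the leftmost occurrence, since $s+\ell<4L\le a$.

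Each of the 32 children starts within one of these occurrences. If its whole context lies in that occurrence, then the child is old, because the context also appears in the leftmost occurrence. The right end of an occurrence is crossed by the contexts of at most 7 children. So we find at least $32-14\ge16$ old children.
\end{proof}

\subsection{The algorithm}
We make five independent passes. In each pass we fix the residue of $\log_2L$ modulo 5 and process the corresponding scales in decreasing order, using \cref{algo:scale}. Each scale receives a left-to-right list of \emph{active} blocks, with the invariant that all its other blocks are old. In the first scale of a pass, all blocks are active.

\begin{algorithm}[htpb]
\For{$t:=1,2,4,\ldots$}{
  apply \cref{lem:block} to the first $t$ active blocks (to all of them, if there are fewer)\;
  label each candidate with the smallest $d$ in a triple that contains it, if there is one\;
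  \lIf{all candidates are labeled}{output the labels and leave the loop}
}
\If{$L\ge 64$}{
  let $S$ be a candidate with the largest label $d$\;
  make all children of active blocks active\;
  \ForEach{active block $[a\dd a+L)$ of scale $L$ with $4L\le a\le d-L$}{
    deactivate the children found by \cref{lem:children} applied to $S$\;
  }
}
\caption{Processing scale $L$.}\label{algo:scale}
\end{algorithm}

\thmChains*
\begin{proof}
Only old blocks become inactive, so the invariant is preserved. By \cref{lem:old}, the value $\Delta(s,\ell)$ lies in an active block. It is the smallest terminal shift, and we process a prefix of the list of active blocks. Hence a candidate is labeled if and only if the block containing $\Delta(s,\ell)$ has been processed, and then its label is $\Delta(s,\ell)$.

The labels are computed and stored for intervals of candidates. In the round with parameter $t$ there are $\Oh(tL)$ triples. We radix sort the endpoints of their intervals, separately for each $\ell$ but in one batch. This cuts the candidates into $\Oh(tL)$ elementary intervals. We then go through the triples by increasing $d$, which needs one bucket sort per block. Each triple labels the elementary intervals that it contains and that are still unlabeled; these are found and deleted using \cref{thm:UF}. A round thus takes $\Oh(tL)$ time.

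Let $m_L$ be the number of active blocks that precede the block containing the largest label. The loop ends with $t<2(m_L+1)$. So scale $L$ takes $\Oh((m_L+1)L)$ time, plus $\Oh(n/L)$ time for the lists of blocks.

Let $\Phi_L$ be the total length of the active blocks of scale $L$. At the start of a pass, $\Phi_L\le2n$. At least $m_L-4$ active blocks lose at least half of their children, so
\[\Phi_{L/32}\le\Phi_L-(m_L-4)L/2\qquad\text{for }L\ge64.\]
In the last scale of a pass we have $m_LL\le\Phi_L$. Summing over the pass gives $\sum_L m_LL=\Oh(n+\sum_LL)=\Oh(n)$. This bounds the running time, and hence also the size of the output.
\end{proof}

We can now prove the first of the results stated in \cref{sec:intro}.

\thmAll*
\begin{proof}
Let $g(\ell)$ be the length of the longest suffix of $T$ with a period at most $\ell$. It is computed like $f$, from the reverse of $T$. By \cref{lem:cand}, the seeds of $T$ are the candidates with $s+\Delta(s,\ell)\ge n-g(\ell)$. For each triple $(\ell,I,d)$ from \cref{thm:chains} we output $(\ell,I\cap[n-g(\ell)-d\dd n])$, unless this interval is empty. No seed is listed twice, as different candidates are different strings.
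\end{proof}

\section{Construction of the seed array}\label{sec:array}
\cref{thm:chains} gives $R(\ell)$ and $S_\ell$ for all $\ell$ in $\Oh(n)$ time. We call a length $\ell$ \emph{essential} if $E(\ell)>E(\ell')$ for all $\ell'<\ell$. By \cref{lem:cand}(c), it suffices to know $E$ at the essential lengths. We distinguish two cases, according to the number of occurrences in the chain of $S_\ell$.

\subsection{Chains with at least two occurrences}
\begin{lemma}\label{lem:repeated}
In $\Oh(n)$ time one can compute numbers $E'(\ell)\le E(\ell)$, $\ell\in[1\dd n]$, such that $E'(\ell)=E(\ell)$ for each essential $\ell\ge2$ for which the chain of $S_\ell$ has at least two occurrences.
\end{lemma}
\begin{proof}
Call $\ell\ge2$ \emph{eligible} if $S_\ell$ is anchored and its chain has at least two occurrences. Every length in the statement is eligible. Indeed, if $S_\ell$ has a period $p\le\ell/2$, then it is covered by its prefix of length $\ell-p$. This prefix is a shorter seed of $T[0\dd E(\ell))$, so $\ell$ is not essential by \cref{lem:cand}(c).

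Let $z(\ell)=R(\ell)+\ell$ be the end of the chain of $S_\ell$. We have
\begin{equation}\label{eq:z}
z(\ell)\le E(\ell)<z(\ell)+\ell,
\end{equation}
since a longer fragment starting at $R(\ell)$ with a period at most $\ell$ would prolong the chain. In particular, a single value $E(\ell)$ can be computed in $\Oh(\ell)$ time by \cref{thm:tools}(a).

\emph{The algorithm.} We scan the lengths $\ell=2,\ldots,n$ and keep a \emph{checkpoint} $c$, initially 0. If $\ell$ is eligible and $z(\ell)>c$, we compute $E(\ell)$ and \emph{move} the checkpoint to $c:=E(\ell)$. At the beginning of each scale $L$ and after each move, we produce for every $p\in[1\dd\min(c,2L)]$ the triple
\[(p,x,y)=\bigl(p,\ \ c-p-\min(4L,\lcs(c,c-p)),\ \ c+\min(2L,\lcp(c,c-p))\bigr).\]
This takes $\Oh(L)$ time by \cref{thm:tools}(b). The fragment $T[x\dd y)$ has period $p$.

After the scan we find, for each triple $(p,x,y)$, the smallest $\ell'\ge p$ with $R(\ell')\ge x$. If it exists, we raise $E'(\ell')$, initially 0, to at least $y$. This is valid, because $E(\ell')\ge\reach(x,p)\ge y$. To answer these queries in linear time, we bucket sort the triples by $x$, delete the lengths with $R(\ell')<x$ as $x$ grows, and use \cref{thm:UF}.

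\emph{Correctness.} Let $\ell$ be essential and eligible, and let $p=\per(T[R(\ell)\dd E(\ell)))\le\ell$. Just after $\ell$ is scanned, we have $c\ge z(\ell)$. We also have $c\le E(\ell)$, because $c$ is the value of $E$ at a length not exceeding $\ell$. Thus $R(\ell)\le c-p<c\le E(\ell)$. By~\eqref{eq:z} and $\ell<2L$, the triple produced for $p$ and $c$ in the scale of $\ell$ has $x\le R(\ell)$ and $y\ge E(\ell)$. It is assigned to some $\ell'\le\ell$ with $E(\ell')\ge y\ge E(\ell)$. As $\ell$ is essential, $\ell'=\ell$.

\emph{Complexity.} The checkpoint only increases. Suppose that it goes from $c_0$ to $c_1$ during scale $L$. We claim that it makes $\Oh(1+(c_1-c_0)/L)$ moves in this scale.
Consider a move at length $\ell$. Let $h'<h$ be the positions of the anchor of $S_\ell$ within the last two occurrences of the chain, and let $\rho=h+\lcp(h',h)$. The two occurrences give $\rho\ge z(\ell)$. Moreover, $T[R(\ell)\dd\rho)$ has period $h-h'\le\ell$, so $\rho\le E(\ell)$.
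Hence $\rho$ is larger than the checkpoint before the move and at most the checkpoint after it. Different moves therefore have different values $\rho$, and so different pairs $(h',h)$.

Each such pair consists of two occurrences of one of at most ten anchors, with $h-h'<2L$ and $c_0-2L<h<c_1$. By \cref{lem:sparse}, there are $\Oh(1+(c_1-c_0)/L)$ such pairs, which proves the claim. The scale takes $\Oh(L+c_1-c_0)$ time, and these bounds sum up to $\Oh(n)$.
\end{proof}

\subsection{Chains with a single occurrence}\label{ss:single}
Let us denote
\[u(\ell)=f(\ell)-\ell,\qquad X_\ell=T[u(\ell)\dd f(\ell)),\qquad F(\ell)=\reach(u(\ell),\ell).\]
By \cref{lem:cand}(a), $F(\ell)\le E(\ell)$. If the chain of $S_\ell$ has a single occurrence, then $R(\ell)\le u(\ell)$, so $F(\ell)=E(\ell)$. Also $F(1)=E(1)$. It remains to compute the prefix maxima of $F$.

For a border of $X_\ell$ of length $b$, its \emph{value} is
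\[f(\ell)+\lcp\bigl(f(\ell),\,f(\ell)-(\ell-b)\bigr),\]
that is, the position at which the period $\ell-b$ of $X_\ell$ stops. Then $F(\ell)$ is the largest value of a border of $X_\ell$. We show that few borders have to be considered.

Call $\ell$ a \emph{record} if $\ell=1$ or $f(\ell)>f(\ell-1)$. We always have $u(\ell)\ge Z[\ell]$, with equality for records. Let $\delta(\ell)=\ell-\ell'$, where $\ell'\in[1\dd\ell)$ is the largest length with $u(\ell')\ge u(\ell)$, and let $\delta(\ell)=\ell$ if there is no such length. Note that $\delta(\ell)=1$ if $\ell$ is not a record or $u(\ell)=0$. We put
\[w(\ell)=\max\bigl(1,\min(\delta(\ell),u(\ell))\bigr).\]
For $v\ge1$, let $r(v)$ be the smallest $x$ with $\min(x,Z[x])\ge v$, if it exists. The function $r$ is non-decreasing, so it can be tabulated in one scan. The values $\delta(\ell)$ are computed in $\Oh(n)$ time with a stack.

\begin{lemma}\label{lem:borders}
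Let $F(\ell)>F(\ell')$ for all $\ell'<\ell$, and let $b$ be the length of a border of $X_\ell$ with value $F(\ell)$. Then at least one of the following holds:
\begin{enumerate}[(a)]
\item $b<w(\ell)$ (a \emph{short} border);
\item $\ell$ is a record, $1\le Z[\ell]\le\ell$ and $b=r(Z[\ell])$ (a \emph{long} border).
\end{enumerate}
\end{lemma}
\begin{proof}
Let $p=\ell-b$ and $v=u(\ell)$. First, $b<\delta(\ell)$. Otherwise $\ell'=\ell-\delta(\ell)$ satisfies $p\le\ell'<\ell$ and $u(\ell')\ge v$, so $F(\ell')\ge\reach(v,p)=F(\ell)$.

Suppose that $b\ge w(\ell)$. Then $\delta(\ell)\ge2$, so $\ell$ is a record and $v=Z[\ell]\ge1$. Moreover, $v=w(\ell)\le b<\ell$.
The string $X_\ell=T[v\dd v+\ell)$ ends with $T[\ell\dd\ell+v)=T[0\dd v)$, and therefore so does its border $T[v\dd v+b)$. Hence $Z[b]\ge v$ and $r(v)\le b$.
The occurrence of $T[0\dd v)$ at position $r(v)$ lies within this border, so it is repeated $p$ positions later. Thus $u(r(v)+p)\ge Z[r(v)+p]\ge v$. If $r(v)<b$, this gives $\delta(\ell)\le b-r(v)<b$, a contradiction.
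\end{proof}

\subsubsection{Short borders}
\begin{lemma}\label{lem:sum}
$\sum_{\ell=1}^n w(\ell)=\Oh(n)$.
\end{lemma}
\begin{proof}
A non-record contributes 1, and the first and the last record contribute at most $n$ each. Let $\ell'<\ell<\ell''$ be consecutive records, and let $v'=Z[\ell']$, $v=Z[\ell]$, $x=\ell-\ell'$ and $y=\ell''-\ell$. We show that
\[\min(\delta(\ell),v)\le x+2(f(\ell)-f(\ell'))+2y,\]
which suffices, since the right-hand sides telescope.

If $v'\ge v$, then $\delta(\ell)\le x$. The inequality is also clear if $f(\ell)-f(\ell')=x+v-v'$ is at least $v/2$, or if $y>v/2$. So assume that $v'<v$, $v'-x>v/2$ and $y\le v/2$.

The prefix occurrences at $\ell'$ and $\ell$ overlap, so $T[0\dd v')$ has period $x$. Moreover,
\[T[v'-x]=T[\ell+v'-x]=T[\ell'+v']\ne T[v'].\]
In the same way, $\ell''+Z[\ell'']>\ell+v$ implies that $T[0\dd v)$ has period $y$. As $x+y<v'$, the string $T[0\dd v')$ has period $\gcd(x,y)$ by \cref{lem:FW}. Hence $T[v']=T[v'-y]=T[v'-x]$, a contradiction.
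\end{proof}

We cannot afford to compute the value of each short border letter by letter. The following lemma provides the running maxima, which is all that we need.

\begin{lemma}\label{lem:ext}
Let $(z_1,p_1),\ldots,(z_k,p_k)$ satisfy $1\le p_i\le z_i$ and $z_1\le\dots\le z_k\le n$. All the numbers
\[j_i=\max_{h\le i}\,\bigl(z_h+\lcp(z_h,z_h-p_h)\bigr)\]
can be computed in $\Oh(n+k+\sum_{i<k}|p_{i+1}-p_i|)$ time.
\end{lemma}
\begin{proof}
Let $j_0=0$. We process the pairs in phases. If a phase starts with the $i$th pair, we set $c=\max(j_{i-1},z_i)$ and $\tau=c-z_i+1$. By \cref{thm:tools}(b), in $\Oh(\tau)$ time we compute $\lcs(c,c-p)$ and $\lcp(c,c-p)$, both capped at $\tau$, for all $p\in[1\dd c]$ with $|p-p_i|\le\tau$. The phase handles the pairs $h=i,i+1,\ldots$ as long as
\[z_h\le c,\qquad |p_h-p_i|\le\tau,\qquad j_{h-1}<c+\tau.\]
These conditions hold for $h=i$.

Consider a pair $h$ in the phase; note that $c-z_h<\tau$. If $\lcs(c,c-p_h)<c-z_h$, then $z_h+\lcp(z_h,z_h-p_h)<c$. In this case $c>z_i$, so $c=j_{i-1}$ and $j_h=j_{h-1}$.
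Otherwise $z_h+\lcp(z_h,z_h-p_h)=c+\lcp(c,c-p_h)$. This number is known unless the cap was reached. If it was, we continue by comparing letters from position $c+\tau$. Each successful comparison increases the running maximum, so there are at most $n$ of them overall.

When one of the three conditions fails at $h$, we have $z_h-z_i\ge\tau$, or $|p_h-p_i|>\tau$, or $j_{h-1}-j_{i-1}\ge\tau$. Hence the sum of $\tau$ over all phases but the last is at most $2n+\sum_{i<k}|p_{i+1}-p_i|$. In the last phase $\tau\le n$.
\end{proof}

\subsubsection{Long borders}
Let $P=\{\ell\,:\,1\le Z[\ell]\le\ell\}$. For $\ell\in P$, with $v=Z[\ell]$, we have $v\le r(v)\le\ell$, and we define
\[\mu(\ell)=\lcp(\ell,r(v)),\qquad\lambda(\ell)=\min\bigl(\lcs(\ell,r(v)),\,r(v)-v\bigr).\]
The prefix $T[0\dd v)$ occurs both at $\ell$ and at $r(v)$. So for a record $\ell\in P$ with $r(v)<\ell$, the string $X_\ell$ has a border of length $r(v)$ if and only if $\lambda(\ell)=r(v)-v$. The value of this border is then $\ell+\mu(\ell)$.

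We compute $\mu$ and $\lambda$ by variants of the algorithm for the array $Z$~\cite{ML84}, in which each position is compared with its own reference position. They use the following fact, valid for $x,x'\ge1$:
\begin{equation}\label{eq:copy}
\lcp(x,x')>Z[x]\quad\Longrightarrow\quad Z[x']=Z[x].
\end{equation}

\begin{lemma}\label{lem:mu}
The values $\mu(\ell)$ for all $\ell\in P$ can be computed in $\Oh(n)$ time.
\end{lemma}
\begin{proof}
Let $v=Z[\ell]$. If $Z[r(v)]>v$, then $\mu(\ell)=v$, and if $r(v)=\ell$, then $\mu(\ell)=n-\ell$. So assume that $Z[r(v)]=v$ and $r(v)<\ell$.

The \emph{references} of a number $v\ge 0$ are the two smallest positions $x\ge1$ with $Z[x]=v$ (or all of them, if there are fewer). We claim that $r(v)$ is a reference of $v$. Otherwise there are $x_1<x_2<v$ with $Z[x_1]=Z[x_2]=v$. Then $T[0\dd x_1+v)$ has periods $x_1$ and $x_2$, and so period $\gcd(x_1,x_2)$ by \cref{lem:FW}. Thus $T[x_1+v]=T[x_1+v-x_2]=T[v]$, which contradicts $Z[x_1]=v$.

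We scan $x=1,\ldots,n$ and compute $\lcp(x,t)$ for each reference $t<x$ of $Z[x]$. Among the matches found so far we keep one, $T[x_0\dd y)=T[x_0-\sigma\dd y-\sigma)$, with the largest $y$. Here $x_0\le x$ and $1\le x_0-\sigma<x_0$; initially $y=0$.

If $x+Z[x]\ge y$, we compare letters from positions $x+Z[x]$ and $t+Z[x]$ on. Otherwise $x'=x-\sigma$ has $Z[x']=Z[x]$ by~\eqref{eq:copy}, and $\lcp(x',t)$ is already known. Indeed, it is trivial if $x'=t$, it was computed at $x'$ if $x'>t$, and it was computed at $t$ if $x'<t$, since $x'$ is then a reference too. If $\lcp(x',t)<y-x$, then $\lcp(x,t)=\lcp(x',t)$. If not, then $\lcp(x,t)\ge y-x$ and we resume comparing at position $y$. Each successful comparison increases $y$, so the total time is $\Oh(n)$.
\end{proof}

\begin{lemma}\label{lem:lambda}
The values $\lambda(\ell)$ for all $\ell\in P$ can be computed in $\Oh(n)$ time.
\end{lemma}
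\begin{proof}
For $\ell_0\in P$, let $v_0=Z[\ell_0]$ and $\sigma=\ell_0-r(v_0)$, and call $[\ell_0-\lambda(\ell_0)\dd\ell_0)$ the \emph{match} of $\ell_0$. If $x$ belongs to this match, then $x'=x-\sigma$ belongs to $[v_0\dd r(v_0))$. Thus $Z[x']<v_0$ by the definition of $r$. As $\lcp(x,x')>v_0$, from~\eqref{eq:copy} we get
\begin{equation}\label{eq:match}
Z[x]=Z[x']<v_0\le x'<r(v_0).
\end{equation}
In particular, if $x\in P$, then $x'\in P$, and the two positions have the same $v$ and $r(v)$ in the definition of $\lambda$.

Call the positions $r(v)$, $v\ge1$, \emph{dividers}. They are the positions at which $\min(x,Z[x])$ reaches a new positive maximum. A divider $\ell\in P$ has $r(Z[\ell])=\ell$, so $\lambda(\ell)=\ell-Z[\ell]$. The other elements of $P$ lie in \emph{segments}, which are the maximal intervals of non-dividers that follow a divider.

Let $\ell_0\in P$ lie in the segment following a divider $t$. Then $r(v_0)\le t$, and hence $Z[t]\ge v_0$. By~\eqref{eq:match}, the match of $\ell_0$ does not contain $t$, so it stays within the segment. Moreover, all the corresponding positions $x'$ are smaller than $t$.

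We process the segments from left to right, and the elements of $P$ in each segment from right to left. Among the matches found in the current segment we keep one, $[y\dd\ell_0)$, with the smallest $y$. Let $x\in P$ be the next position. If there is no match yet or $x<y$, we compute $\lambda(x)$ by comparing letters to the left of $x$. Otherwise $x$ belongs to the match of $\ell_0$, and $\lambda(x')$ is already known. If $\lambda(x')<x-y$, then $\lambda(x)=\lambda(x')$. If not, then $\lambda(x)\ge x-y$ and we resume comparing to the left of $y$. Each successful comparison decreases $y$, which stays within the segment. So the total time is $\Oh(n)$.
\end{proof}

We can now complete the case of a single occurrence.

\begin{lemma}\label{lem:F}
The values $F^*(\ell)=\max_{\ell'\le\ell}F(\ell')$ for all $\ell\in[1\dd n]$ can be computed in $\Oh(n)$ time.
\end{lemma}
\begin{proof}
By \cref{lem:borders}, $F^*(\ell)$ is the largest value of a short or long border of $X_{\ell'}$ over all $\ell'\le\ell$. The long borders and their values are given by \cref{lem:mu,lem:lambda}.

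The string $X_\ell$ has a border of length $b<\ell$ if and only if $\lcp(u(\ell),f(\ell)-b)\ge b$. So its short borders can be listed in $\Oh(w(\ell))$ time by \cref{thm:tools}(b). For each of them we create the pair $(f(\ell),\ell-b)$. We order the pairs by $\ell$ and then by the second component, and apply \cref{lem:ext}. The first components are non-decreasing. For a given $\ell$ the second components lie in $(\ell-w(\ell)\dd\ell]$ and end with $\ell$. Hence the number of pairs and the sum of the differences in \cref{lem:ext} are both $\Oh(\sum_\ell w(\ell))$, which is $\Oh(n)$ by \cref{lem:sum}.
\end{proof}

\subsection{Putting the cases together}
\thmArray*
\begin{proof}
We compute $R(\ell)$ and $S_\ell$ for all $\ell$ using \cref{thm:chains}, the numbers $E'(\ell)$ using \cref{lem:repeated}, and the numbers $F^*(\ell)$ using \cref{lem:F}. Let $H(\ell)=\max(E'(\ell),F^*(\ell))$. Then $H(\ell)\le\max_{\ell'\le\ell}E(\ell')$ for every $\ell$.

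If $\ell$ is essential, then $H(\ell)=E(\ell)$. This follows from \cref{lem:repeated} if $\ell\ge2$ and the chain of $S_\ell$ has at least two occurrences, and from $F(\ell)=E(\ell)$ otherwise.
The minimum in \cref{lem:cand}(c) is attained at an essential length, so $\Seed[j]=\min\{\ell\,:\,H(\ell)\ge j\}$. One scan computes these minima for all $j$.

Finally, let $\ell=\Seed[j]$. By the proof of \cref{lem:cand}(c), a shortest seed of $T[0\dd j)$ is $S_\ell$ if its leftmost occurrence lies within this prefix, and $T[0\dd\ell)$ otherwise. Every step takes $\Oh(n)$ time and accesses letters only through equality tests.
\end{proof}

\section{Conclusions}\label{sec:concl}
The shortest seeds of all prefixes of a string, as well as all seeds of the whole string, can be found in linear time by equality tests alone. In both running time and alphabet assumptions, this puts seeds on a par with periods and covers. Applying \cref{thm:array} to every suffix also gives the shortest seeds of all fragments in $\Oh(n^2)$ time, that is, in constant time per fragment.

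Unlike the algorithms for periods~\cite{KMP77} and covers~\cite{Bre92}, ours is off-line. We do not know whether the seed array can be computed on-line in linear time. Another question is whether the shortest seed of an arbitrary fragment can be reported in polylogarithmic time after near-linear preprocessing.

\end{document}
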